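\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Serre Duality for Singular Soergel Bimodules and Colored Link Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Gorsky, Hogancamp, Mellit, and Nakagane says that adding a full twist to a braid carries the bottom Hochschild degree of its Khovanov--Rozansky homology to the top one. The underlying duality is known for the Soergel bimodules of every finite Coxeter group. We extend it to singular Soergel bimodules and deduce Serre duality for link homology colored by arbitrary exterior powers, over any field. It also follows that the full twist commutes naturally with all complexes of singular Soergel bimodules, types $H_3$ and $H_4$ included.
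\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular Soergel Bimodules}

Fix a finite Coxeter system $(W,S)$ acting on a polynomial ring $R$ through a realization. For $I\subseteq S$, let $R^I$ be the ring of invariants of the parabolic subgroup $W_I$. Restricting Soergel bimodules to $(R^I,R^J)$-bimodules and taking summands gives Williamson's \emph{singular Soergel bimodules} \cite{Wil}. We write $\cK^{I,J}$ for their bounded homotopy category and $\star$ for the tensor product. The case $I=J=\varnothing$ is called \emph{regular}.

For symmetric groups, the regular category is the home of triply graded Khovanov--Rozansky homology \cite{Kho}. The singular categories play the same role for links whose components are colored by exterior powers \cite{MSV,WW}. A colored braid gives an object of $\cK^{I,I}$, and its link homology is obtained by taking Hochschild cohomology term by term.

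\subsection{Serre Duality}

If $I,J\subseteq K\subseteq S$, the bimodules coming from $W_K$ form a full subcategory $\cK_K^{I,J}\subseteq\cK^{I,J}$. In the regular case, the full twist governs both the adjoints of this inclusion and the extreme Hochschild degrees. We consider the singular and colored forms of these statements.

\begin{problem}\label{prob}\leavevmode
\begin{enumerate}
\item Do the left and right adjoints of $\cK_K^{I,J}\hookrightarrow\cK^{I,J}$ differ by a relative full twist?
\item Does a full twist give Serre duality on $\cK^{I,J}$?
\item Does adding a full twist to a colored braid carry the bottom Hochschild degree to the top one?
\end{enumerate}
\end{problem}

The closest earlier results are the following.
\begin{enumerate}
\item K\'alm\'an \cite{Kal} proved the analogue of (3) for the HOMFLY polynomial. Gorsky, Hogancamp, Mellit, and Nakagane \cite{GHMN} categorified it. They proved (2) and (3) in type $A$ when all colors equal $1$, and conjectured the regular case of (1).
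\item The regular case of (1) was proved for Weyl groups by Ho and Li \cite{HL}, for dihedral groups by Li \cite{Li}, and in general by Sandvik \cite{San}.
\item For category $\mathcal O$, the description of the Serre functor by the full twist is due to Beilinson, Bezrukavnikov, and Mirkovi\'c \cite{BBM} and to Mazorchuk and Stroppel \cite{MS}.
\item Elias and Hogancamp \cite{EH} showed that the regular full twist is central when $W$ has no parabolic subgroup of type $H_3$.
\end{enumerate}
We answer all three questions affirmatively in Theorem \ref{thm:rel}, Corollary \ref{cor:serre}, and Theorem \ref{thm:colored}. Our hypotheses hold for the real reflection representation of every finite Coxeter group, and for the permutation representation of $S_n$ over every field. Corollary \ref{cor:central} shows that the full twist commutes naturally with all objects. Its regular case confirms \cite[Conjecture 1.2]{San} for these realizations.

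Problem \ref{prob} has not, to our knowledge, been published as a conjecture, and the regular case of (1) is an input to our proof. We do not treat torsion primes, and we do not check that the commutation isomorphisms are compatible with $\star$.

We compare the two adjoints by showing that the twist carries the kernel of one into the kernel of the other, a method taken from \cite{GHMN,HL,San}. Two further ingredients are needed.
\begin{enumerate}
\item We need singular full twists in every type. We construct them by resolving singular standard bimodules, extending Libedinsky and Williamson's description of Rouquier complexes as resolutions \cite{LW}.
\item A singular object is a summand of the restriction of a regular one, but an isomorphism between the latter need not respect the summand. We therefore transfer only two statements about objects, by a Krull--Schmidt argument, and build the natural isomorphisms inside the singular category. No averaging over $W_I$ is used.
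\end{enumerate}

\section{Singular Hecke Categories}

Let $\h$ be a realization of the finite Coxeter system $(W,S)$ over a field $\kk$. Put $R=\operatorname{Sym}(\h^*)$ with $\deg\h^*=2$, and let $Q$ be its fraction field. The grading shift is $M(1)^j=M^{j+1}$. The symbol $\Hom^\bullet$ collects homomorphisms of all degrees; for complexes it denotes the Hom complex. Let $w_I$ be the longest element of $W_I$, and set $\ell_I=\ell(w_I)$ and $n_I=\ell_S-\ell_I$. We assume:
\begin{enumerate}
\item[(H1)] $\h$ is faithful and satisfies the hypotheses of \cite{Abe1} and \cite[Assumption 3.5]{Abe2}.
\item[(H2)] For each $I$, the ring $R$ is graded free over $R^I$, and $\Hom^\bullet_{R^I}(R,R^I)\cong R(2\ell_I)$ as an $R$-module.
\end{enumerate}
Both hold for the realizations named in the introduction; for (H2) see \cite{Dem,Wil}.

\subsection{Soergel Bimodules and Rouquier Complexes}

Let $\cS_K$ be the category generated by the bimodules $B_s=R\otimes_{R^s}R(1)$, $s\in K$, under tensor products, sums, shifts, and summands. Put $\cS=\cS_S$. Since $\h$ is faithful, this agrees with Abe's category. Let $R_w$ be $R$ with the right action $m\cdot f=w(f)m$. The Rouquier complexes
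\[
\Delta_s=(B_s\to R(1)),\qquad \nabla_s=(R(-1)\to B_s)
\]
have $B_s$ in degree $0$. Their products along a reduced expression of $w$ are denoted by $\Delta_w$ and $\nabla_w$.

We use the following standard facts. See \cite{Soe,Abe1} for (F1) and (F2), and \cite{Rou,LW,ARV} for (F3).
\begin{enumerate}
\item[(F1)] Up to shift, the indecomposable objects of $\cS$ are indexed by $W$. The one indexed by $w$ is a summand of $B_{s_1}\star\cdots\star B_{s_l}$ for each reduced expression $w=s_1\cdots s_l$. The spaces $\Hom^\bullet$ in $\cS$ are free $R$-modules on either side.
\item[(F2)] In the Hecke algebra with $(H_s+v)(H_s-v^{-1})=0$, write $(H_{s_1}+v)\cdots(H_{s_l}+v)=\sum h_{w,j}v^jH_w$. Then
\[
\Hom^\bullet\bigl(B_{s_1}\star\cdots\star B_{s_l},R_w(\ell(w))\bigr)\cong\bigoplus\nolimits_jR(-j)^{\oplus h_{w,j}}.
\]
\item[(F3)] In $K^b(\cS)$ the $\Delta_s$ satisfy the braid relations, $\nabla_s$ is inverse to $\Delta_s$, and $\Delta_s\star B_s\cong B_s(-1)$. The complex $\Hom^\bullet(\Delta_x,\nabla_y)$ is acyclic if $x\neq y$. If $x=y$, its cohomology is $R$, in degree $0$.
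\end{enumerate}

If $xs>x$, then (F3) gives a distinguished triangle and an isomorphism
\begin{equation}\label{eq:filt}
\Delta_{xs}\to\Delta_x\star B_s\to\Delta_x(1)\to,\qquad
\Delta_{xs}\star B_s\cong\Delta_x\star B_s(-1).
\end{equation}
The maps $B_s\to R_s(1)$, $f\otimes g\mapsto f\,s(g)$, multiply to a quasi-isomorphism $\nabla_w\to R_w(\ell(w))$. The next lemma is a form of a result of \cite{LW}.

\begin{lemma}\label{lem:res}
For $B\in\cS$, the map $\Hom^\bullet(B,\nabla_w)\to\Hom^\bullet(B,R_w(\ell(w)))$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We may take $B=B_{s_1}\star\cdots\star B_{s_l}$. By \eqref{eq:filt}, $B$ is an iterated extension of the objects $\Delta_x(j)$, each occurring $h_{x,j}$ times. By (F2) and (F3), both sides have cohomology only in degree $0$, and these are free modules of the same graded rank. The map between them becomes invertible after applying $-\otimes_RQ$, because $R\otimes_{R^S}Q\cong\prod_WQ$ is semisimple. Its determinant is therefore nonzero and of degree $0$.
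\end{proof}

\subsection{Induction and Restriction}

Let $E_I$ be $R$ as an $(R,R^I)$-bimodule, let $F_I$ be $R$ as an $(R^I,R)$-bimodule, and let $\one_I$ be the identity bimodule $R^I$. The following is well known; we include a proof under our hypotheses.

\begin{lemma}\label{lem:longest}
The bimodule $E_I\star F_I=R\otimes_{R^I}R$ belongs to $\cS_I$.
\end{lemma}
\begin{proof}
Call it $C$. Choose a reduced expression $w_I=s_1\cdots s_l$ and put $B=R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_l}}R$. Let $i:C\to B$ be the bimodule map sending $1\otimes1$ to $1\otimes\cdots\otimes1$. By (H2), the duals of $C$ and $B$ as right $R$-modules, with $(f\phi g)(m)=\phi(fmg)$, are $C(2l)$ and $B(2l)$. The dual of $i$ is thus a map $i':B\to C$ of degree $0$.

The summand $R_{w_I}\otimes_RQ$ occurs exactly once in each of $C\otimes_RQ$ and $B\otimes_RQ$. The map $i$ is nonzero on it, since the composite $C\to B\to R_{w_I}$ sends $1\otimes1$ to $1$. Hence $i'i\neq0$. As $C$ is generated by $C^0=\kk$, the map $i'i$ is a nonzero scalar, and $C$ is a summand of $B$.
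\end{proof}

For $I,J\subseteq K$, let $\cS_K^{I,J}$ consist of the summands of the bimodules $F_I\star B\star E_J$ with $B\in\cS_K$. Put $\cK_K^{I,J}=K^b(\cS_K^{I,J})$, and drop the subscript when $K=S$. By Lemma \ref{lem:longest}, these categories are closed under $\star$. Each $\cK_K^{I,J}$ is idempotent complete with finite-dimensional morphism spaces, so it is Krull--Schmidt.

By (H2), $F_I\star E_I$ is a sum of shifts of $\one_I$, one of them unshifted. Consequently,
\begin{equation}\label{eq:summand}
\text{every $X\in\cK^{I,J}$ is a summand of }F_I\star(E_I\star X\star F_J)\star E_J.
\end{equation}

\begin{lemma}\label{lem:cancel}
If $X,Y\in\cK^{I,J}$ and $E_I\star X\cong E_I\star Y$, then $X\cong Y$.
\end{lemma}
\begin{proof}
The grading shift acts freely on isomorphism classes of indecomposable objects, as one sees from minimal complexes. So the split Grothendieck group is a free $\mathbb Z[v^{\pm1}]$-module, and the class of an object determines it. Applying $F_I$ gives $p\,[X]=p\,[Y]$, where $p\neq0$ is the graded rank of $R$ over $R^I$.
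\end{proof}

\subsection{Duality}

Write $(-)^\vee=\Hom^\bullet_{R^S}(-,R^S)$. By (H2), $R^I$ is free over $R^S$ and
\[
R(2\ell_I)\otimes_{R^I}(R^I)^\vee\cong\Hom^\bullet_{R^I}(R,(R^I)^\vee)\cong R^\vee\cong R(2\ell_S).
\]
Hence $(R^I)^\vee\cong R^I(2n_I)$. For $R^I$-modules $N$, this gives a natural isomorphism
\begin{equation}\label{eq:dual}
\Hom^\bullet_{R^I}(N,R^I)\cong N^\vee(-2n_I).
\end{equation}
The left and right actions of $R^S$ agree on all our bimodules. So for $X\in\cK^{I,J}$ there are natural isomorphisms of complexes of $(R^J,R^I)$-bimodules
\[
X^*:=\Hom^\bullet_{R^J}(X,R^J)\cong X^\vee(-2n_J),\qquad
{}^*X:=\Hom^\bullet_{R^I}(X,R^I)\cong X^\vee(-2n_I).
\]
In particular, $X^{**}\cong X(2n_J-2n_I)$ naturally in $X$.

The operation $(-)^*$ reverses products, and
\[
E_I^*\cong F_I(2\ell_I),\qquad F_I^*\cong E_I,\qquad B_s^*\cong B_s,\qquad \nabla_w^*\cong\Delta_{w^{-1}}.
\]
It therefore carries $\cK_K^{I,J}$ to $\cK_K^{J,I}$. The terms of $X$ are free on either side. Hence the left and right adjoints of $X\star-$ are $X^*\star-$ and ${}^*X\star-$, and those of $-\star X$ are $-\star{}^*X$ and $-\star X^*$.

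\subsection{Singular Full Twists}

Say that $Z\in K^b(\cS)$ \emph{descends} to $Z'\in\cK^{J,I}$ if
\[
E_J\star Z'\cong Z\star E_I\qquad\text{and}\qquad Z'\star F_I\cong F_J\star Z.
\]
By Lemma \ref{lem:cancel}, $Z'$ is unique up to isomorphism. Products descend to products. In particular, if $Z$ and $Z^{-1}$ descend to $\cK^{J,I}$ and $\cK^{I,J}$ respectively, the two resulting objects are mutually inverse.

\begin{proposition}\label{prop:descend}
If $dW_Id^{-1}=W_J$, then $\nabla_d$ and $\Delta_d$ descend to $\cK^{J,I}$. If $J=I$ and $d\in W_I$, they descend to $\one_I(\ell(d))$ and $\one_I(-\ell(d))$ respectively.
\end{proposition}
\begin{proof}
Let $M$ be a finitely generated graded $(R^J,R^I)$-bimodule. By a \emph{resolution} of $M$ we mean a complex $C$ over $\cS^{J,I}$ in degrees $\le0$, with a map $C\to M$ such that $\Hom^\bullet(B,C)\to\Hom^\bullet(B,M)$ is a quasi-isomorphism for all $B\in\cS^{J,I}$.

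Resolutions exist. Indeed, $\cS^{J,I}$ has finitely many indecomposables up to shift, and each $\Hom^\bullet(B,M)$ is finitely generated. So there is a map $C^0\to M$ through which every $B\to M$ factors, and we repeat with its kernel. Resolutions are unique up to homotopy by the usual comparison argument. Multiplication by $E_L$ or $F_L$, on either side and for any $L\subseteq S$, preserves resolutions, because it has a left adjoint preserving singular Soergel bimodules.

Now take $M=R^J(\ell(d))$, with $R^I$ acting on the right through the isomorphism $d:R^I\to R^J$. Then
\[
E_J\star M\cong R_d(\ell(d))\star E_I,\qquad M\star F_I\cong F_J\star R_d(\ell(d)).
\]
Let $C$ be a resolution of $M$. By Lemma \ref{lem:res}, $\nabla_d$ is a resolution of $R_d(\ell(d))$. Uniqueness gives homotopy equivalences
\begin{equation}\label{eq:slide}
E_J\star C\simeq\nabla_d\star E_I,\qquad C\star F_I\simeq F_J\star\nabla_d.
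\end{equation}
Thus $C$ is, up to homotopy, a summand of the bounded complex $F_J\star\nabla_d\star E_I$. It is therefore equivalent to an object of $\cK^{J,I}$, to which $\nabla_d$ descends.

Applying $(-)^*$ to \eqref{eq:slide} and using $\ell_I=\ell_J$ shows that $\Delta_{d^{-1}}$ descends to $C^*$. Replacing $d$ by $d^{-1}$ handles $\Delta_d$. Finally, if $J=I$ and $d\in W_I$, then $M=\one_I(\ell(d))$ is its own resolution.
\end{proof}

Put $\FT_K=\Delta_{w_K}\star\Delta_{w_K}$ and $\FT_{S,K}=\FT_K^{-1}\star\FT_S$. If $I\subseteq K$, conjugation by $w_K$ exchanges $I$ with a subset of $K$. So $\FT_K$ descends to an invertible object $\FT_K^I\in\cK^{I,I}$. The \emph{singular relative full twist} is
\[
\FT^I_{S,K}=(\FT^I_K)^{-1}\star\FT^I_S,
\]
and $\FT_{S,K}$ descends to it. The last assertion of Proposition \ref{prop:descend} gives
\begin{equation}\label{eq:framing}
\FT^I_{S,I}\cong\FT^I_S(2\ell_I).
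\end{equation}

\subsection{Parabolic Restriction}

Fix $K\subseteq S$. For $I,J\subseteq K$, regard $\cK_K^{I,J}$ as a full subcategory of $\cK^{I,J}$, with inclusion $\iota$. Let
\[
\cL=\{X:\Hom(X,\cK_K^{I,J})=0\},\qquad \cR=\{X:\Hom(\cK_K^{I,J},X)=0\}.
\]
We use the same letters for all $I,J\subseteq K$. The regular case is described by the following result.

\begin{theorem}[{\cite[\S2.6 and Theorem 3.1]{San}}]\label{thm:regular}
For $I=J=\varnothing$, the functor $\iota$ has a left adjoint $\iota^L$ and a right adjoint $\iota^R$. Moreover, $\iota^L(\FT_{S,K}\star-)\cong\iota^R\cong\iota^L(-\star\FT_{S,K})$.
\end{theorem}

\begin{lemma}\label{lem:adj}
Suppose that all superscripts below are subsets of $K$. Let $A\in\cK_K^{I',I}$ and $A'\in\cK_K^{J,J'}$.
\begin{enumerate}
\item The functor $A\star-\star A'$ preserves $\cL$ and $\cR$.
\item An object $X\in\cK^{I,J}$ lies in $\cL$ if and only if $E_I\star X\star F_J$ does.
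\item The inclusion $\iota$ has adjoints $\iota^L$ and $\iota^R$, with kernels $\cL$ and $\cR$. Both commute with $A\star-\star A'$, compatibly with the unit and counit.
\end{enumerate}
\end{lemma}
\begin{proof}
Both adjoints of $A\star-\star A'$ are products with shifts of $A^\vee$ and $A'^\vee$, so they preserve the subcategories $\cK_K$. This proves (1). Part (2) follows from (1) and \eqref{eq:summand}.

By Theorem \ref{thm:regular}, each regular $Y$ sits in a triangle $\iota^RY\to Y\to Y'\to$ with $Y'\in\cR$. Apply $F_I\star-\star E_J$. By (1), the functor $\Hom(-,F_I\star Y\star E_J)$ on $\cK_K^{I,J}$ is representable. By \eqref{eq:summand} and idempotent completeness, so is $\Hom(-,X)$ for every $X$. Hence $\iota^R$ exists, and the same argument gives $\iota^L$.

The counit $\iota^RX\to X$ is characterized as a map from an object of $\cK_K^{I,J}$ whose cone lies in $\cR$. The unit $X\to\iota^LX$ is characterized dually. By (1), multiplication by $A$ and $A'$ preserves these characterizations.
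\end{proof}

\section{Serre Duality}

\begin{theorem}[Singular Relative Serre Duality]\label{thm:rel}
Let $I,J\subseteq K\subseteq S$. For $X\in\cK^{I,J}$ there are natural isomorphisms
\[
\iota^L(\FT^I_{S,K}\star X)\cong\iota^R(X)\cong\iota^L(X\star\FT^J_{S,K}).
\]
\end{theorem}

\begin{corollary}\label{cor:serre}
Let $I,J\subseteq S$ and $c=2(\ell_I+\ell_J-\ell_S)$. For $X,Y\in\cK^{I,J}$ there are natural isomorphisms in the homotopy category of graded free $R^S$-modules
\[
\Hom^\bullet(\FT^I_S\star Y,X)^\vee(c)\cong\Hom^\bullet(X,Y)\cong\Hom^\bullet(Y\star\FT^J_S,X)^\vee(c).
\]
\end{corollary}

\begin{corollary}\label{cor:central}
There is an isomorphism $\FT^I_S\star Y\cong Y\star\FT^J_S$, natural in $Y\in\cK^{I,J}$.
\end{corollary}

We first transfer two statements from the regular case.

\begin{lemma}\label{lem:kernels}
If $X\in\cK^{I,J}$ lies in $\cR$, then $\FT^I_{S,K}\star X$ and $X\star\FT^J_{S,K}$ lie in $\cL$.
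\end{lemma}
\begin{proof}
The regular object $Y=E_I\star X\star F_J$ lies in $\cR$ by Lemma \ref{lem:adj}(1). By descent,
\[
E_I\star(\FT^I_{S,K}\star X)\star F_J\cong\FT_{S,K}\star Y,\qquad
E_I\star(X\star\FT^J_{S,K})\star F_J\cong Y\star\FT_{S,K}.
\]
The right-hand sides lie in $\cL$ by Theorem \ref{thm:regular}. Now apply Lemma \ref{lem:adj}(2).
\end{proof}

\begin{lemma}\label{lem:counit}
There is a morphism $\epsilon_I:\FT^I_{S,K}\to\one_I$ whose cone lies in $\cL$.
\end{lemma}
\begin{proof}
Theorem \ref{thm:regular} gives $\iota^L(\FT_{S,K})\cong R$. By Lemma \ref{lem:adj}(3) and descent,
\[
E_I\star\iota^L(\FT^I_{S,K})\cong\iota^L(\FT_{S,K}\star E_I)\cong\iota^L(\FT_{S,K})\star E_I\cong E_I.
\]
Lemma \ref{lem:cancel} now gives $\iota^L(\FT^I_{S,K})\cong\one_I$. Take $\epsilon_I$ to be the unit of the adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Put $T=\FT^I_{S,K}$ and consider the natural morphisms
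\[
T\star X\longleftarrow T\star\iota^RX\xrightarrow{\ \epsilon_I\star\mathrm{id}\ }\iota^RX,
\]
where the left one comes from the counit. The cone of the counit lies in $\cR$, so the cone of the left morphism lies in $\cL$ by Lemma \ref{lem:kernels}. The cone of the right morphism is $\operatorname{Cone}(\epsilon_I)\star\iota^RX$, which lies in $\cL$ by Lemmas \ref{lem:counit} and \ref{lem:adj}(1). Hence $\iota^L$ inverts both morphisms. Since $\iota^L\iota\cong\mathrm{id}$, this gives the first isomorphism. For the second, multiply by $\FT^J_{S,K}$ and $\epsilon_J$ on the right.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:serre}]
The ring $R^I$ acts symmetrically on the objects of $\cS_I$, so $\cS_I^{I,I}$ consists of the sums of shifts of $\one_I$. For $B\in\cS^{I,I}$, the modules $\Hom^\bullet(\one_I,B)$ and $\Hom^\bullet(B,\one_I)$ are free over $R^I$. Indeed, by adjunction they are summands of morphism spaces in $\cS$, up to shift, and (F1) applies.

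It follows that $\cS_I^{I,I}\hookrightarrow\cS^{I,I}$ already has both adjoints, and that $\iota^R$ and $\iota^L$ are computed termwise. Using \eqref{eq:dual}, for $Z\in\cK^{I,I}$ and $K=I$ we obtain
\begin{equation}\label{eq:absolute}
\iota^RZ=\Hom^\bullet(\one_I,Z),\qquad
\iota^LZ=\Hom^\bullet_{R^I}\bigl(\Hom^\bullet(Z,\one_I),R^I\bigr)\cong\Hom^\bullet(Z,\one_I)^\vee(-2n_I).
\end{equation}
Put $T=\FT^I_{S,I}$ and apply Theorem \ref{thm:rel} to $Z=Y\star X^*$. This gives natural isomorphisms
\begin{align*}
\Hom^\bullet(X,Y)&\cong\Hom^\bullet(\one_I,Y\star X^*)\\
&\cong\Hom^\bullet(T\star Y\star X^*,\one_I)^\vee(-2n_I)\\
&\cong\Hom^\bullet(T\star Y,X^{**})^\vee(-2n_I)\\
&\cong\Hom^\bullet(T\star Y,X)^\vee(-2n_J).
\end{align*}
By \eqref{eq:framing}, the last term is $\Hom^\bullet(\FT^I_S\star Y,X)^\vee(2\ell_I-2n_J)$, and $2\ell_I-2n_J=c$. For the other isomorphism, exchange left and right, applying the second half of Theorem \ref{thm:rel} to ${}^*X\star Y\in\cK^{J,J}$. The shift is unchanged because $c$ is symmetric in $I$ and $J$.
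\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:central}]
Dualize the isomorphism between the outer terms of Corollary \ref{cor:serre}, and take cohomology in bidegree $(0,0)$. This gives $\Hom(\FT^I_S\star Y,X)\cong\Hom(Y\star\FT^J_S,X)$, naturally in $X$ and $Y$. The Yoneda lemma finishes the proof.
\end{proof}

\section{Colored Link Homology}

Now let $W=S_n$ and $R=\kk[x_1,\dots,x_n]$, with $\kk$ any field. We identify $I\subseteq S$ with the composition $(b_1,\dots,b_m)$ of $n$ for which $W_I=\prod S_{b_i}$. The ring $R^I$ is then polynomial on $n$ generators, whose degrees add up to $N=\sum b_i(b_i+1)$.

Given a braid $\beta$ whose strands are colored by $b_1,\dots,b_m$, replace each strand of color $b$ by $b$ parallel strands. A crossing becomes $\Delta_d$ or $\nabla_d$, where $d$ exchanges two adjacent blocks. By Proposition \ref{prop:descend}, the Rouquier complex of the cabled braid descends to a complex $C(\beta)$.

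The usual definition of colored homology uses Rickard complexes. Their fork-sliding equivalences \cite{HRW} say that cabled crossings descend to them. By Lemma \ref{lem:cancel}, the two definitions agree up to the overall normalization of gradings.

Suppose that $\beta$ has the same colors at its two ends, so that $C(\beta)\in\cK^{I,I}$. The colored homology of its closure in Hochschild degree $a\in\{0,\dots,n\}$ is the cohomology of $\HH^a(R^I,C(\beta))$, where $\HH^a$ is applied termwise. To close only the last strand, put $b=b_m$ and use $\HH^a(\Lambda,-)$ instead, where $\Lambda=\kk[x_{n-b+1},\dots,x_n]^{S_b}$.

Let $\theta$ be the positive full twist on the $m$ colored strands. Let $\lambda$ be the positive braid in which the last strand encircles the others once.

\begin{theorem}[Colored Serre Duality]\label{thm:colored}
For $X\in\cK^{I,I}$, and in particular for $X=C(\beta)$, there are natural homotopy equivalences
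\[
\HH^n(R^I,C(\theta)\star X)\simeq\HH^0(R^I,X)(N),\qquad
\HH^b(\Lambda,C(\lambda)\star X)\simeq\HH^0(\Lambda,X)(b(b+1)).
\]
The first is an equivalence of complexes of $R^I$-modules, and the second of complexes of $R^I$-bimodules.
\end{theorem}

We must identify the extreme Hochschild degrees with $\iota^L$ and $\iota^R$. For $I\subseteq K$ and an $R^I$-bimodule $B$, put
\[
\Tr_K(B)=B\big/\langle fu-uf: f\in R^K,\ u\in B\rangle,\qquad
Z_K(B)=\{u\in B: fu=uf\text{ for all }f\in R^K\}.
\]
The proof of the next lemma follows Rasmussen's reduction of closed diagrams \cite{Ras}.

\begin{lemma}\label{lem:free}
For $B\in\cS^{I,I}$, the $R^I$-module $\Tr_I(B)$ is free.
\end{lemma}
\begin{proof}
A finitely generated graded $R^I$-module is free if and only if it is free over $R^S$, since both conditions say that it is maximal Cohen--Macaulay or zero. As $R^S$-modules, traces are invariant under cyclic rotation of tensor factors. In particular, $\Tr_I(F_I\star B'\star E_I)\cong\Tr_\varnothing(B'\star E_I\star F_I)$. By Lemma \ref{lem:longest}, we may therefore assume $I=\varnothing$.

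We use induction on $n$, the case $n=1$ being clear. Every permutation has a reduced expression containing $s=s_{n-1}$ at most once. By (F1) and cyclic rotation, it suffices to treat $A[x_n]$ and $A[x_n]\star B_s$, where $A$ is a Soergel bimodule for $S_{n-1}$.

The trace of $A[x_n]$ is obtained from that of $A$ by adjoining $x_n$, so it is free. Since $R$ is generated by $R^s$ and $x_n$, identifying the two actions of $x_n$ on $B_s$ gives $R(1)$. Hence $\Tr_\varnothing(A[x_n]\star B_s)\cong\Tr_\varnothing(A[x_n])(1)$ is free as well.
\end{proof}

\begin{lemma}\label{lem:traces}
For $I\subseteq K$, the functors $\iota^L,\iota^R:\cK^{I,I}\to\cK_K^{I,I}$ are given termwise by $\Tr_K$ and $Z_K$.
\end{lemma}
\begin{proof}
We first show that $\iota^L$ sends bimodules to bimodules. We claim that every product of the $B_s$ is an iterated extension of objects $A\star\Delta_d$, where $A\in\cS_K$ and $d$ is minimal in $W_Kd$. Given such a $d$ and $s\in S$, either $ds$ is also minimal in its coset, or $ds=td$ with $t\in K$. In the first case we use \eqref{eq:filt}. In the second, Proposition \ref{prop:descend} for $\{s\}$ and $\{t\}$ gives $\Delta_d\star B_s\cong B_t\star\Delta_d$. The claim follows by induction on the number of factors.

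By the dual of \eqref{eq:filt}, the shifts of the $\nabla_y$ with $y\in W_K$ generate $K^b(\cS_K)$. So $A\star\Delta_d\in\cL$ for $d\neq e$, by (F3) and Lemma \ref{lem:adj}(1). Thus $\iota^L$ of a product of the $B_s$ is an iterated extension of objects of $\cS_K$, and such extensions split in the homotopy category.

Passing to summands and using Lemma \ref{lem:adj}(3), we find that $\iota^L(\cS^{I,I})\subseteq\cS_K^{I,I}$. The same holds for $\iota^R$ by duality. Both functors therefore come from adjoints on the additive categories, and they are computed termwise.

Let $B\in\cS^{I,I}$. Since $R^K$ acts symmetrically on the objects of $\cS_K^{I,I}$, the unit and counit induce bimodule maps
\[
\Tr_K(B)\to\iota^LB,\qquad \iota^RB\to Z_K(B).
\]
We may check that these are bijective after restricting both actions to $R^K$. This restriction is multiplication by objects of $\cS_K^{K,I}$ and $\cS_K^{I,K}$, so by Lemma \ref{lem:adj}(3) we may assume $I=K$. Now $\Hom^\bullet(\one_K,B)=Z_K(B)$, and $\Hom^\bullet(B,\one_K)$ is the $R^K$-dual of $\Tr_K(B)$. Both maps are therefore bijective by \eqref{eq:absolute} and Lemma \ref{lem:free}.
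\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colored}]
The full twist on $n$ strands is the product of the cable of $\theta$ and the full twists of the individual cables. Hence $C(\theta)\cong\FT^I_{S,I}$. The Koszul resolution of the diagonal gives
\[
\HH^0(R^I,-)=Z_I,\qquad \HH^n(R^I,-)\cong\Tr_I(-)(N).
\]
The first equivalence is thus Theorem \ref{thm:rel} for $K=I$, combined with Lemma \ref{lem:traces}.

For the second, let $K$ correspond to $(n-b,b)$. The same observation about cables gives $C(\lambda)\cong\FT^I_{S,K}$. The ring $R^K$ is generated by $\Lambda$ and $R^S$, and $R^S$ acts symmetrically on all our bimodules. Therefore
\[
\HH^0(\Lambda,-)=Z_K,\qquad \HH^b(\Lambda,-)\cong\Tr_K(-)(b(b+1)).
\]
Theorem \ref{thm:rel} and Lemma \ref{lem:traces} again give the result.
\end{proof}

\begin{thebibliography}{GHMN}

\bibitem[Abe1]{Abe1}
N. Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. {\bf 157} (2021), 2133--2159.

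\bibitem[Abe2]{Abe2}
N. Abe, \emph{A homomorphism between Bott--Samelson bimodules}, Nagoya Math. J. {\bf 256} (2024), 761--784.

\bibitem[ARV]{ARV}
P.~N. Achar, S. Riche, and C. Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. {\bf 72} (2020), 1--55.

\bibitem[BBM]{BBM}
A. Beilinson, R. Bezrukavnikov, and I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. {\bf 4} (2004), 547--557.

\bibitem[Dem]{Dem}
M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. {\bf 21} (1973), 287--301.

\bibitem[EH]{EH}
B. Elias and M. Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, arXiv:2412.20633.

\bibitem[GHMN]{GHMN}
E. Gorsky, M. Hogancamp, A. Mellit, and K. Nakagane, \emph{Serre duality for Khovanov--Rozansky homology}, Selecta Math. (N.S.) {\bf 25} (2019), Paper No. 79.

\bibitem[HL]{HL}
Q.~P. Ho and P. Li, \emph{Relative Serre duality for Hecke categories}, arXiv:2504.12798.

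\bibitem[HRW]{HRW}
M. Hogancamp, D.~E.~V. Rose, and P. Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.

\bibitem[K\'al]{Kal}
T. K\'alm\'an, \emph{Meridian twisting of closed braids and the Homfly polynomial}, Math. Proc. Cambridge Philos. Soc. {\bf 146} (2009), 649--660.

\bibitem[Kho]{Kho}
M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. {\bf 18} (2007), 869--885.

\bibitem[Li]{Li}
C. Li, \emph{Serre duality and the Whitehead link}, arXiv:2509.22133.

\bibitem[LW]{LW}
N. Libedinsky and G. Williamson, \emph{Standard objects in 2-braid groups}, Proc. Lond. Math. Soc. (3) {\bf 109} (2014), 1264--1280.

\bibitem[MS]{MS}
V. Mazorchuk and C. Stroppel, \emph{Projective-injective modules, Serre functors and symmetric algebras}, J. Reine Angew. Math. {\bf 616} (2008), 131--165.

\bibitem[MSV]{MSV}
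M. Mackaay, M. Sto\v{s}i\'c, and P. Vaz, \emph{The 1,2-coloured HOMFLY-PT link homology}, Trans. Amer. Math. Soc. {\bf 363} (2011), 2091--2124.

\bibitem[Ras]{Ras}
J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. {\bf 19} (2015), 3031--3104.

\bibitem[Rou]{Rou}
R. Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. {\bf 406} (2006), 137--167.

\bibitem[San]{San}
C. Sandvik, \emph{Relative Serre duality for Coxeter groups}, arXiv:2604.06084.

\bibitem[Soe]{Soe}
W. Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu {\bf 6} (2007), 501--525.

\bibitem[Wil]{Wil}
G. Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. (2011), no.~20, 4555--4632.

\bibitem[WW]{WW}
B. Webster and G. Williamson, \emph{A geometric construction of colored HOMFLYPT homology}, Geom. Topol. {\bf 21} (2017), 2557--2600.

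\end{thebibliography}
\end{document}
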